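# Persistence diagrams before a critical transition: the Wasserstein criterion and its exceptional case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a noisy system with a slowly drifting parameter, observed in $d$ coordinates, and the $p$-Wasserstein distance between the $0$-dimensional persistence diagrams of two strings of data. For $1\le p<\infty$ we determine the limit of this distance for long strings and small noise. If $d\ge2$ or $p=1$, the normalized distance has a deterministic limit, which diverges before every observable loss of stability and stays bounded when stability is not lost. This proves, for these choices, the criterion proposed by Berwald and Gidea, together with its converse. If $d=1$ and $p>1$, the limit is random and no threshold gives a consistent test. We apply both results to the substrate-depletion oscillator.

## 1. Introduction

A genetic circuit at a steady state can switch abruptly to oscillation when an external signal drifts past a threshold. Molecular noise probes the stability of the steady state, so a time series may reveal such a critical transition in advance. The classical indicators are rising variance and autocorrelation [14, 20].

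Berwald and Gidea [5] proposed a topological indicator. They cut the time series of one protein into strings, computed the $0$-dimensional persistence diagram of each string, and compared diagrams in the $2$-Wasserstein distance. In a simulation, the distances grew before the transition. They left open the problem of proving that bifurcation-induced transitions cause large changes in the diagrams and, conversely, that large changes imply a bifurcation.

Later work has related persistence to variance through simulation [10] and through moment bounds for independent samples [15]. Barrios, Echávez and Álvarez [3] prove that persistence detects the cycle that exists *after* a supercritical Hopf bifurcation. Before a bifurcation, the data form a dependent, nearly Gaussian cloud with no visible shape, and a limit theory for such clouds is needed.

For independent points and $p<d$, the total persistence in degree $0$ obeys the law of large numbers of Penrose and Yukich [18] for minimal spanning trees. The case $p=d$ is known for uniform points in a cube [1]. Wasserstein limits of diagrams are known for densities bounded away from zero on a cube or a compact manifold [2, 7, 8], and Krebs [13] treats persistent Betti numbers of dependent data. For Gaussian points, the longest spanning tree edge [16] and the extreme spacings on the line [6, 22] are understood. These results do not give the distance between diagrams of Gaussian clouds for $p\ge d$, which is the range that arises in [5].

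First, we find the limit of the distance for the nonlinear, nonstationary system, with a fixed sampling step and no detrending (Theorem 1). There are three regimes, $p<d$, $p=d$ and $p>d$. To our knowledge, the results for $p\ge d\ge2$ are new even for independent Gaussian points. We deduce both directions of the criterion when $d\ge2$ or $p=1$ (Theorem 2).

Secondly, we show that this restriction cannot be removed (Theorem 3). For scalar data and $p>1$, a few extreme observations govern the distance, however long the strings are. The choice $d=1$, $p=2$ of [5] falls in this case. Recording a second protein, adding a delay coordinate, or taking $p=1$ repairs it.

## 2. Background

### 2.1. Critical transitions with noise

Consider the fast-slow system

$$dx_t=F(x_t,\varepsilon t)\,dt+\sigma B\,dw_t,\qquad x_0=x_*(0),\tag{1}$$

where $x_t\in\mathbb R^n$, $w$ is a standard Brownian motion and $B$ is invertible. The slow time is $s=\varepsilon t$. We assume that $x_*(s)$, $0\le s\le s_*$, is a continuous branch of zeros of $F(\cdot,s)$, and that $F$ is $C^2$ near it. We modify $F$ away from the branch, if necessary, so that solutions exist for all time.

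Let $A(s)=D_xF(x_*(s),s)$, and let $\alpha(s)$ be the largest real part of its eigenvalues. We assume $\alpha(s)<0$ for $s<s_*$. If $\alpha(s_*)<0$, the whole branch is normally hyperbolic. If $\alpha(s_*)=0$, it ends at a bifurcation point. The critical transitions of [14], such as folds and subcritical Hopf points, are of the second kind.

### 2.2. The genetic circuit

With the parameters of [5, 21], the substrate-depletion oscillator is

$$X'=S-k(R)X,\qquad R'=k(R)X-R,\qquad k(R)=0.01+k_0E(R).\tag{2}$$

The Goldbeter–Koshland function $E(R)\in(0,1)$ is defined by

$$\frac{R(1-E)}{1.05-E}=\frac{0.3\,E}{0.05+E}.\tag{3}$$

Letting $S=S_0+\varepsilon t$ and adding independent noises of level $\sigma$ gives (1) with $B=I$. The value printed in [5] is $k_0=0.04$, while the equilibria reported there correspond to $k_0=0.4$. Our argument covers both.

## 3. Model

Fix a sampling step $h>0$, vectors $c_1,\dots,c_d\in\mathbb R^n$ and offsets $\tau_1,\dots,\tau_d\in(0,h]$. Vectors with the same offset are assumed linearly independent. A *string at slow time* $s\in(0,s_*)$ is the point cloud

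$$Y_k=(c_i\cdot x_{t_{k-1}+\tau_i})_{i\le d}\in\mathbb R^d,\qquad k=1,\dots,N,$$

where $t_k=t_0+kh$ and $t_0=s/\varepsilon+O(N)$ is deterministic. This includes one observable, several observables, and non-overlapping delay vectors.

Put $\rho=\sqrt{2\log N}$. Unless stated otherwise, limits are taken as $\varepsilon,\sigma\to0$ and $N\to\infty$ with

$$\sigma\rho^3\to0,\qquad \varepsilon N\rho/\sigma\to0,\qquad \sigma^2\log(1/\varepsilon)\to0.\tag{4}$$

For example, one may take $\sigma=\varepsilon^a$ and $N\sim\varepsilon^{-b}$ with $a,b>0$ and $a+b<1$.

Let $\bar z$ be the stationary solution of $d\bar z=A(s)\bar z\,dt+B\,dw$, and let $\Sigma(s)$ be the covariance of $(c_i\cdot\bar z_{\tau_i})_i$. Its conditional covariance given $\bar z_0$ is the covariance $\Gamma(s)$ of

$$\zeta=\Big(\int_0^{\tau_i}c_i^Te^{A(s)(\tau_i-t)}B\,dw_t\Big)_{i\le d}.$$

The matrix $\Gamma(s)$ is continuous on $[0,s_*]$. It is positive definite: in a nontrivial linear combination of the components, the integrand is nonzero just below the largest offset involved. Hence

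$$\Sigma(s)\ge\Gamma(s)\ge cI\qquad(0\le s<s_*).\tag{5}$$

The positive constants $c,C$ may change from line to line and do not depend on $N,\varepsilon,\sigma$.

## 4. Methods

### 4.1. Persistence diagrams

Join two points of a cloud when their distance is at most $r$, and call the resulting components *clusters*. The $0$-dimensional Rips diagram has one infinite bar, which we discard, and $N-1$ finite bars $(0,\ell)$. We regard it as the counting measure $D$ of the lengths $\ell$. Thus $\nu(r)=D((r,\infty))$ is the number of clusters minus one.

The distance $W_p$ is that of [5]. Matching $\ell$ with $\ell'$ costs $|\ell-\ell'|^p$, sending $\ell$ to the diagonal costs $(\ell/2)^p$, and $W_p^p$ is the least total cost. If mass may be split, the same definition gives a metric on measures $\mu$ with $\|\mu\|_p^p=\int\ell^p\,d\mu<\infty$, and this metric agrees with $W_p$ on diagrams [7, Section 3.1]. We use two estimates:

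$$\tfrac12\big|\|\mu\|_p-\|\mu'\|_p\big|\le W_p(\mu,\mu')\le\tfrac12\big(\|\mu\|_p+\|\mu'\|_p\big),\tag{6}$$

$$W_p(\mu,\mu')^p\le\int_0^\infty pr^{p-1}\big|\mu((r,\infty))-\mu'((r,\infty))\big|\,dr.\tag{7}$$

The first is the triangle inequality with the empty diagram. For the second, match the lengths in decreasing order, padding with zeros, and use $|\ell-\ell'|^p\le|\ell^p-\ell'^p|$.

### 4.2. Poisson approximation of a string

Fix a string at $s$, and normalize it to $\mathcal X=\{y_1,\dots,y_N\}$, where $y_k=\sigma^{-1}\big(Y_k-(c_i\cdot x_*(s))_i\big)$. This divides the bar lengths by $\sigma$. Write $\Sigma=\Sigma(s)$, $V=\sqrt{\det\Sigma}$ and $|y|_\Sigma=|\Sigma^{-1/2}y|$. Let $f$ be the $\mathcal N(0,\Sigma)$ density, and let $\lambda=Nf$.

**Lemma 1.** *On an enlarged probability space there are numbers $\delta\to0$ and Poisson processes $P^-\subset P\subset P^+$ with the following properties. Their intensities are $(1-\delta)\lambda$, $\lambda$ and $(1+\delta)\lambda$. They are related by independent thinning, and are independent of the solution up to time $t_0$. The event $G=\{P^-\subset\mathcal X\subset P^+\}$ has probability tending to $1$.*

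*Proof. Step 1: tracking.* This is a standard estimate; compare [4]. Fix $s_1\in(s,s_*)$. On $[0,s_1]$ let $Q$ solve $A^TQ+QA=-I$, and put $Z_t=(x_t-x_*(\varepsilon t))/\sigma$. While $\sigma|Z|\le r_0$, the drift of $Z$ is $AZ+O(\sigma|Z|^2+\varepsilon/\sigma)$. For small fixed $r_0$ and $\gamma$, the Itô drift of $\Phi=\exp(\gamma Z^TQZ)$ is therefore at most

$$\gamma\Phi\,(C-|Z|^2/2)\le C'-\Phi.$$

By optional stopping, $\sigma|Z|$ reaches $r_0$ before time $s_1/\varepsilon$ with probability at most $C\varepsilon^{-1}e^{-c/\sigma^2}\to0$. Applying Itô's formula to $e^t\Phi_t$ gives $\mathbb E[\Phi_t;\text{ no exit by }t]\le C$. So $Z_t$ is bounded in probability, uniformly over deterministic $t\le s_1/\varepsilon$.

*Step 2: linearization.* Put $t_-=t_0-\rho^2$, $A=A(s)$, and $z_t=(x_t-x_*(s))/\sigma$ on $[t_-,t_N]$. By Step 1 and (4), $z_{t_-}$ is bounded in probability. Taylor's formula gives

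$$dz=(Az+H_t(z))\,dt+B\,dw,\qquad |H_t|+|\nabla H_t|=O(\eta)$$

on any ball $|z|\le C_1\rho$. Here $\eta=\sigma\rho^2+\varepsilon N/\sigma+N^{-c}$ with $c$ small, so $\eta\rho\to0$. Cut $H_t$ off smoothly outside such a ball, so that the bound holds everywhere.

Let $\bar z$ be driven by the same $w$, with an independent stationary value at $t_-$. The difference $\Delta=z-\bar z$ satisfies $\Delta'=A\Delta+H_t(z)$, whence

$$|\Delta_t|\le Ce^{-c(t-t_-)}|\Delta_{t_-}|+O(\eta).$$

With probability tending to $1$ we have $|\Delta_{t_-}|\le\rho$ and $\sup|\bar z|\le C\rho$. For $C_1$ large the cutoff is then never active, so we may work with the modified process. On the event $|\Delta_{t_-}|\le\rho$ we have $\Delta=O(\eta)$ on $[t_0,t_N]$, whatever the later noise.

*Step 3: conditional densities.* The $k$-th observation of $\bar z$ is $m_k+\zeta_k$. Here $m_k$ is linear in $\bar z_{t_{k-1}}$, and $\zeta_k$ is the copy of $\zeta$ on the block $[t_{k-1},t_k]$. Let $g$ be the $\mathcal N(0,\Gamma)$ density. By Gaussian regression, the Brownian increment on this block is $w^k(t)+\phi(t)\zeta_k$, with $\phi$ deterministic and Lipschitz and $w^k$ independent of $\zeta_k$.

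Condition on everything up to $t_0$, on all the $w^j$, and on $\zeta_1,\dots,\zeta_{k-1}$. Then $\bar z$ on the block is an affine function of $\zeta_k$ with bounded derivative. Gronwall's inequality, applied to the equation for $\Delta$, gives

$$y_k=m_k+\zeta_k+\psi_k(\zeta_k),\qquad \|\nabla\psi_k\|_\infty=O(\eta).$$

Moreover $\|\psi_k\|_\infty=O(\eta)$ on the event $|\Delta_{t_-}|\le\rho$. The map $\zeta_k\mapsto y_k$ is thus a diffeomorphism, and $y_k$ has a conditional density $q_k$. On that event,

$$q_k(y)=(1+O(\eta\rho))\,g(y-m_k)\qquad\text{whenever }|y|,|m_k|\le C\rho.\tag{8}$$

*Step 4: soft local time.* We use the coupling of Popov and Teixeira [19, Sections 1.3 and 4]. A sequence with conditional densities $q_k$ can be built from a unit-rate Poisson process $\Pi$ on $\mathbb R^d\times(0,\infty)$, independent of the initial conditioning. The set $\mathcal X$ is the projection of the points of $\Pi$ on or below the graph of $\sum_k\xi_kq_k$. The $\xi_k$ are independent standard exponentials, independent of the sequence and of the initial conditioning.

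Define $P^-,P,P^+$ as the projections of the points below $(1-\delta)\lambda$, $\lambda$, $(1+\delta)\lambda$. Let $\mathcal O=\{|y|_\Sigma^2\le(1+\gamma)\rho^2\}$ with $\gamma>0$ small. By Gaussian tail bounds and Step 2, with probability tending to $1$ neither $\mathcal X$ nor $P^+$ has a point outside $\mathcal O$. By (8), it remains to show that

$$\mathcal S(y)=\frac1N\sum_k\xi_k\frac{g(y-m_k)}{f(y)}\longrightarrow1$$

in probability, uniformly on $\mathcal O$.

The mean of $\mathcal S(y)$ is $1$. Choose coordinates in which $\Sigma=I$ and $\operatorname{Cov}(m_k)=I-\Gamma$ is diagonal, with entries $\varrho_i\le\varrho<1$. Now $\mathbb E\,g(y-m_k)^2$ is the density at $(y,y)$ of $(m_k+\zeta,m_k+\zeta')$, where $\zeta,\zeta'$ are independent copies. Hence, on $\mathcal O$,

$$\frac{\mathbb E\,g(y-m_k)^2}{f(y)^2}=\prod_i\frac{\exp\big(\varrho_iy_i^2/(1+\varrho_i)\big)}{\sqrt{1-\varrho_i^2}}\le CN^{2(1+\gamma)\varrho/(1+\varrho)}\le CN^{1-c}.$$

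For jointly Gaussian vectors, the correlation of square-integrable functions is at most the largest linear correlation [12]. For $\bar z_{t_j}$ and $\bar z_{t_k}$ this is at most $Ce^{-c|j-k|}$. Therefore $\operatorname{Var}\mathcal S(y)\le CN^{-c}$.

Apply Chebyshev's inequality, with deviation $1/\rho$, on a net of mesh $\rho^{-2}$ in $\mathcal O$. The net has $O(\rho^{3d})$ points, so the union bound tends to $0$. When $\max|m_k|\le C\rho$, the function $\log\mathcal S$ is $C\rho$-Lipschitz on $\mathcal O$. This gives uniform convergence, and we let $\delta\to0$ slowly enough. ∎

### 4.3. Counting clusters

As is usual for geometric graphs [17], we count clusters by an extreme point. Say that $y'$ is *deeper* than $y$ if $|y'|_\Sigma<|y|_\Sigma$. The deepest point of a cluster is its *root*. A root is *secondary* if it is not the deepest point of $\mathcal X$, so $\nu(r)$ is the number of secondary roots.

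Write $\mathbb E_G$ for expectation restricted to $G$. For $M\ge1$ put

$$v(y)=r^d\lambda(y),\qquad S_M=\{M^{-1}\le v\le M\},\qquad b(r)=r^{-d}\big(1+\log_+(Nr^d)\big)^{d/2-1}.$$

**Lemma 2.** *For large $N$:*

(a) $\mathbb E_G\nu(r)\le C\min\{N,b(r)\}$ *for all $r>0$.*

(b) $\mathbb E_G\nu(r)\le C\rho^{2d-2}e^{-cr\rho}$ *for $r\ge1/\rho$.*

(c) *The number of secondary roots outside $S_M$ has $\mathbb E_G$-expectation at most $CM^{-1/2}b(r)$. Also $\int_{v\le M}\lambda\le CM^{3/2}b(r)$.*

*Proof.* If $y$ is a secondary root, some deeper point lies at distance more than $r$, so $r\le C|y|_\Sigma$. For a small fixed $\gamma$, consider the $|\cdot|_\Sigma$-ball of radius $\gamma r/2$ about $(1-\gamma r/|y|_\Sigma)y$. It lies within Euclidean distance $r$ of $y$ and consists of deeper points, so on $G$ it contains no point of $P^-$. On this ball $\lambda\ge\lambda(y)e^{\gamma r|y|_\Sigma/4}$. By the Mecke formula, the secondary roots on $G$ have intensity at most

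$$2\lambda(y)\exp\!\big(-c\,v(y)e^{cr|y|_\Sigma}\big)\,\mathbf 1\{r\le C|y|_\Sigma\}.\tag{9}$$

Let $j(v)=\min(v,1/v)^{1/2}$. For any $\beta>0$, the substitution $t=|y|_\Sigma^2/2$ gives

$$\int j\big(\beta e^{-|y|_\Sigma^2/2}\big)\,dy=C\int_0^\infty e^{-|t-\log\beta|/2}\,t^{d/2-1}\,dt\le C(1+\log_+\beta)^{d/2-1}.\tag{10}$$

Thus $r^{-d}\int j(v(y))\,dy\le Cb(r)$. Parts (a) and (c) follow from $\nu\le N$ and three inequalities: $ve^{-cv}\le Cj(v)$ everywhere, $ve^{-cv}\le CM^{-1/2}j(v)$ outside $[1/M,M]$, and $v\le M^{3/2}j(v)$ for $v\le M$.

For (b), first integrate (9) over $|y|_\Sigma\ge\rho/2$, using (10) with $v$ replaced by $ve^{cr\rho/2}$. The result is at most

$$Cr^{-d}e^{-cr\rho/2}\big(1+\log_+(Nr^de^{cr\rho/2})\big)^{d/2-1}.$$

The logarithm lies between $c\rho^2$ and $C\rho^2(1+r\rho)$, which gives the required bound with a smaller $c$. In the region $|y|_\Sigma<\rho/2$ we have $v\ge cN^{3/4}\rho^{-d}$, and (9) vanishes unless $r\le C\rho$. This region contributes at most $2Ne^{-\sqrt N}\le e^{-cr\rho}$. ∎

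We now define the local model. For $v>0$ and $a\ge0$, add the origin to a Poisson process on $\mathbb R^d$ with intensity $ve^{-az_1}$, and join points at distance at most $1$. Let $\chi(v,a)>0$ be the probability that the cluster of the origin is finite and that its other points all have $z_1>0$. Put

$$\beta(a)=\int_0^\infty\chi(v,a)\,dv.$$

Below, $\omega_d$ is the volume of the unit ball, and $d\theta$ is surface measure on the unit sphere.

**Lemma 3.** *In each case below, the $\mathbb E_G$-expectation of the absolute difference between the two sides tends to $0$.*

(i) *For $r=tN^{-1/d}$, $t>0$:* $\quad N^{-1}\nu(r)\to\int f\,\chi(t^df,0)\,dy$.

(ii) *For $r=N^{(u-1)/d}$, $0<u<1$:* $\quad r^d\rho^{2-d}\nu(r)\to d\,\omega_d\,\beta(0)\,V u^{d/2-1}$.

(iii) *For $r=t/\rho$, $t>0$, $d\ge2$:* $\quad \rho^{2-2d}\nu(r)\to Vt^{-d}\int\beta\big(t|\Sigma^{-1/2}\theta|\big)\,d\theta$.

*Proof.* In each case $r\to0$, $r\rho$ is bounded, and $b=b(r)\to\infty$. The factor multiplying $\nu(r)$ is of order $1/b$.

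Fix $M$ and an integer $K$. Let $\mathcal T(\mathcal X)$ count the clusters with at most $K$ points and with root in $S_M$. A cluster with root in $S_M$ lies entirely in $\{v\le M\}$. So the number of such clusters with more than $K$ points is at most $\#(\mathcal X\cap\{v\le M\})/K$. By Lemma 2(c),

$$\mathbb E_G|\nu(r)-\mathcal T(\mathcal X)|\le1+C\big(M^{-1/2}+M^{3/2}/K\big)b,\tag{11}$$

with $C$ independent of $M$ and $K$.

Whether $y$ contributes to $\mathcal T$ depends only on the points within distance $Kr$ of $y$. For $y\in S_M$ we have $|y|\le C\rho$, so $\lambda=O(r^{-d})$ on this ball. Counting the $y\in P^+\cap S_M$ whose ball meets $P^+\setminus P^-$ gives

$$\mathbb E_G|\mathcal T(\mathcal X)-\mathcal T(P)|=O(\delta b).$$

In the Mecke formula for pairs, points at distance more than $2Kr$ contribute independently. Hence $\operatorname{Var}\mathcal T(P)=O(b)=o(b^2)$.

It remains to compute the mean. Define $\chi_K$ like $\chi$, with at most $K$ points in the cluster. It is continuous in $(v,a)$ and increases to $\chi$ as $K\to\infty$. In the coordinates $y+rz$, the process $P$ has intensity

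$$v(y)\exp\big(-rz\cdot\Sigma^{-1}y-r^2|z|_\Sigma^2/2\big).$$

The points deeper than $y$ are those with $z\cdot\Sigma^{-1}y+r|z|_\Sigma^2/2<0$. On $|z|\le K$, dropping the quadratic terms changes the intensity by $O(r^2)$, and changes this set by volume $O(r/|y|)$. The part of $S_M$ with $|y|\le rb^{1/(2d)}$ has $\lambda$-mass $O(b^{1/2})$. After a rotation of $z$, we obtain

$$\mathbb E\,\mathcal T(P)=\int_{S_M}\lambda(y)\,\chi_K\big(v(y),\,r|\Sigma^{-1}y|\big)\,dy+o(b).$$

In case (i), $v=t^df$, the set $S_M$ is fixed and bounded, and $r|\Sigma^{-1}y|\to0$ on it.

In the other two cases write $y=|y|_\Sigma\,\Sigma^{1/2}\theta$. Then

$$\lambda\,dy=Vr^{-d}|y|_\Sigma^{d-2}\,dv\,d\theta,\qquad |y|_\Sigma^2=2\log(Nr^d)+O(1)\ \text{ on }S_M.$$

In case (ii), $|y|_\Sigma\sim\rho\sqrt u$ and $r|\Sigma^{-1}y|\to0$. In case (iii), $|y|_\Sigma\sim\rho$ and $r|\Sigma^{-1}y|\to t|\Sigma^{-1/2}\theta|$.

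This gives the stated limits, with $\chi_K$ in place of $\chi$ and with $v$ restricted to $[1/M,M]$. By Lemma 2(a) and (11), these limits remain bounded as $K\to\infty$ and then $M\to\infty$. Monotone convergence and (11) complete the proof. ∎

## 5. Results

Let $D_0,D_1$ be the diagrams of strings at slow times $s_0,s_1\in(0,s_*)$, and write $\Sigma_i=\Sigma(s_i)$.

### 5.1. The limit of the distance

**Theorem 1.** *Let $1\le p<\infty$, and suppose that $d\ge2$ or $p=1$. There is a constant $\kappa=\kappa_{d,p}\in(0,\infty)$ for which the following holds, with $a_N$ and $\Lambda$ given by the table.*

| regime | $a_N$ | $\Lambda(\Sigma)$ |
|---|---|---|
| $p<d$ | $N^{1/p-1/d}$ | $\kappa(\det\Sigma)^{1/(2d)}$ |
| $p=d$ | $\rho$ | $\kappa(\det\Sigma)^{1/(2d)}$ |
| $p>d$ | $\rho^{(2d-2)/p-1}$ | $\kappa\big(\sqrt{\det\Sigma}\int\lvert\Sigma^{-1/2}\theta\rvert^{d-p}d\theta\big)^{1/p}$ |

*In probability,*

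$$\frac{\|D_i\|_p}{\sigma a_N}\to\Lambda_i:=\Lambda(\Sigma_i),\qquad \frac{W_p(D_0,D_1)}{\sigma a_N}\to L(\Sigma_0,\Sigma_1).$$

*The function $L$ is deterministic, vanishes when $\Sigma_0=\Sigma_1$, and satisfies*

$$\tfrac12|\Lambda_1-\Lambda_0|\le L\le\tfrac12(\Lambda_0+\Lambda_1).\tag{12}$$

*If $p=d$ and $\Lambda_0\le\Lambda_1$, then*

$$L^d=\min_{1\le q\le\Lambda_1/\Lambda_0}\Big[(q-1)^d\Lambda_0^d+2^{-d}\big(\Lambda_1^d-q^d\Lambda_0^d\big)\Big].\tag{13}$$

*Proof.* Divide all lengths by $\sigma$. Once the limits exist, (12) follows from (6).

*The case $p<d$.* Let $\mu_N$ be the measure with tail $N^{-1}\nu(tN^{-1/d})$. This rescaling divides norms and distances by $a_N$. By Lemma 2(a), the $\mathbb E_G$-expectation of the tail is at most

$$C\min\{1,\;t^{-d}(1+\log_+t)^{d/2-1}\},$$

which is integrable against $t^{p-1}dt$.

The limit in Lemma 3(i) is nonincreasing in $t$, so it is almost everywhere the tail of a measure $\mu_\Sigma$. Dominated convergence and (7) give $W_p(\mu_N,\mu_\Sigma)\to0$ in probability. Hence $L=W_p(\mu_{\Sigma_0},\mu_{\Sigma_1})$. Finally,

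$$\|\mu_\Sigma\|_p^p=\int f^{1-p/d}\,dy\int_0^\infty pt^{p-1}\chi(t^d,0)\,dt,$$

and the first factor is a constant times $V^{p/d}$.

*The case $p>d\ge2$.* Now let $\mu_N$ have tail $\rho^{2-2d}\nu(t/\rho)$. By Lemma 2, its $\mathbb E_G$-expectation is at most $Ct^{-d}$ for $t\le1$, and at most $Ce^{-ct}$ for $t\ge1$. This is again integrable against $t^{p-1}dt$. The same argument applies with Lemma 3(iii), and

$$\|\mu_\Sigma\|_p^p=V\int|\Sigma^{-1/2}\theta|^{d-p}\,d\theta\int_0^\infty pa^{p-d-1}\beta(a)\,da.$$

In both cases the constant is finite by the domination, and positive because $\chi>0$.

*The case $p=d$.* For $u\in\mathbb R$ put $r=N^{(u-1)/d}$ and $\varphi_i(u)=r^d\rho^{2-d}\nu_i(r)$. Then

$$\|D_i\|_d^d=\tfrac12\rho^d\int\varphi_i\,du.$$

The range $u\le0$ contributes at most $1$ to $\|D_i\|_d^d$, since $\nu_i\le N$. The range $u\ge1$ contributes $O(\rho^{d-2})$ in $\mathbb E_G$-expectation, by Lemma 2(b). On $(0,1)$, Lemma 2(a) gives $\mathbb E_G\varphi_i\le Cu^{-1/2}$. With $\kappa^d=\omega_d\beta(0)$, Lemma 3(ii) therefore yields

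$$\varphi_i\to d\,\Lambda_i^d\,u^{d/2-1}\mathbf 1_{(0,1)}\quad\text{in }L^1(\mathbb R),\text{ in probability}.\tag{14}$$

In particular $\|D_i\|_d/\rho\to\Lambda_i$.

For the upper bound in (13), fix $q$ in the stated range and put $\gamma=(q\Lambda_0/\Lambda_1)^d\le1$. Let $D'$ be the sum of the dilation of $D_0$ by $q$ and the measure $(1-\gamma)D_1$. Transporting by the dilation, and creating the remaining mass from the diagonal, gives

$$W_d(D_0,D')^d\le(q-1)^d\|D_0\|_d^d+2^{-d}(1-\gamma)\|D_1\|_d^d.$$

By (7), (14) and the continuity of translation in $L^1$,

$$W_d(D',D_1)^d\le\frac{\rho^d}2\int\Big|q^d\varphi_0\Big(u-\frac{d\log q}{\log N}\Big)-\gamma\varphi_1(u)\Big|\,du=o(\rho^d)$$

in probability. The triangle inequality gives the upper bound.

For the lower bound we may assume $\Lambda_0<\Lambda_1$. If $d=1$, the minimum in (13) is $(\Lambda_1-\Lambda_0)/2$, and (6) suffices. If $d\ge2$, define $q_*>1$ by $(1-1/q_*)^{d-1}=2^{-d}$, and take $q=\min(q_*,\Lambda_1/\Lambda_0)$. Convexity, with weights $1/q$ and $1-1/q$, gives

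$$|\ell'-\ell|^d\ge(1-1/q)^{d-1}\ell'^d-(q-1)^{d-1}\ell^d\qquad(\ell,\ell'\ge0).$$

Since $(1-1/q)^{d-1}\le2^{-d}$, the right side also bounds from below the cost of an unmatched bar, when its missing partner is given length $0$. Summing over any matching,

$$W_d(D_0,D_1)^d\ge(1-1/q)^{d-1}\|D_1\|_d^d-(q-1)^{d-1}\|D_0\|_d^d.$$

After division by $\rho^d$, the right side tends to $(\Lambda_1-\Lambda_0)^d$ if $q=\Lambda_1/\Lambda_0$. It tends to $2^{-d}\Lambda_1^d-(q_*-1)^{d-1}\Lambda_0^d$ if $q=q_*$. In either case this equals the bracket in (13) at $q$. ∎

### 5.2. Detection of critical transitions

Write $L(s_0,s_1)$ for $L(\Sigma(s_0),\Sigma(s_1))$.

**Theorem 2.** *Suppose that $d\ge2$ or $p=1$.*

(a) *If $\alpha(s_*)=0$ and some $c_i$ is not orthogonal to the center subspace of $A(s_*)$, then $L(s_0,s)\to\infty$ as $s\uparrow s_*$, for every $s_0$.*

(b) *Conversely, there is $C$ such that for all $s_0,s_1\in(0,s_*)$,*

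$$L(s_0,s_1)\le C\big(1+|\alpha(s_0)|^{1/2-n}+|\alpha(s_1)|^{1/2-n}\big).$$

*In particular, if $L$ is unbounded, the branch ends at a bifurcation point.*

*Proof.* By (5) and the formulas for $\Lambda$,

$$c\|\Sigma\|^{1/(2\max(p,d))}\le\Lambda(\Sigma)\le C\|\Sigma\|^{1/2}.$$

The diagonal entries of $\Sigma(s)$ are

$$\Sigma_{ii}(s)=\int_0^\infty|B^Te^{A(s)^Tt}c_i|^2\,dt.$$

For (a), choose $z$ in the center subspace with $c_i\cdot z\ne0$, and let $A=A(s_*)$. If the integral were finite at $s_*$, then $e^{A^Tt}c_i$ would decay exponentially. Since $e^{-At}z$ grows at most polynomially, we would get $c_i\cdot z=(e^{A^Tt}c_i)\cdot(e^{-At}z)\to0$, a contradiction. Fatou's lemma now gives $\Sigma_{ii}(s)\to\infty$, and (12) proves (a).

For (b), Schur triangularization gives $\|e^{A(s)t}\|\le C(1+t)^{n-1}e^{\alpha(s)t}$, uniformly in $s$. Thus $\|\Sigma(s)\|\le C(1+|\alpha(s)|^{1-2n})$, and (12) proves (b). ∎

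This gives a test that requires no knowledge of $\sigma$ or $F$ to compute. Fix a baseline string and finitely many monitoring times, and raise an alarm when

$$W_p(D_0,D)>\vartheta\,\|D_0\|_p.$$

- If $\Sigma$ is constant, the probability of an alarm tends to $0$ for every $\vartheta>0$.
- If $\alpha(s_*)<0$, it tends to $0$ for every $\vartheta$ above a finite bound that does not depend on the monitoring times.
- Under (a), for every $\vartheta$, a string at any fixed $s$ close enough to $s_*$ raises the alarm with probability tending to $1$. The lead time is $(s_*-s)/\varepsilon$.

### 5.3. The exceptional case

Let $\mathcal E$ be the random diagram with lengths $\{e_k/k,\ e_k'/k:k\ge1\}$, where the $e_k,e_k'$ are independent standard exponentials. For $p>1$ we have $\mathbb E\|\mathcal E\|_p^p<\infty$. Write $c\,\mathcal E$ for its dilation by $c$.

**Theorem 3.** *Let $d=1<p<\infty$, and suppose that the first string ends before the second begins. Then, in distribution for the metric $W_p$,*

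$$\Big(\frac\rho\sigma D_0,\ \frac\rho\sigma D_1\Big)\Longrightarrow\big(\sqrt{\Sigma_0}\,\mathcal E_0,\ \sqrt{\Sigma_1}\,\mathcal E_1\big),$$

*where $\mathcal E_0,\mathcal E_1$ are independent copies of $\mathcal E$. For all $\Sigma_0,\Sigma_1$, the limit laws of*

$$\frac\rho\sigma\,W_p(D_0,D_1)\qquad\text{and}\qquad \frac{W_p(D_0,D_1)}{\|D_0\|_p}$$

*have support $[0,\infty)$. Consequently, no sequence of thresholds for either statistic makes the alarm probability tend to $0$ for one system and to $1$ for another.*

*Proof.* The bar lengths are the gaps between neighbouring points of $\mathcal X$. Fix $J$.

Let $y^{(1)}>y^{(2)}>\cdots$ be the largest points of $P$. The numbers $\gamma_k=\int_{y^{(k)}}^\infty\lambda$ are the arrival times of a unit-rate Poisson process. Since $\delta\to0$, the $J+1$ largest points of $P$ and $\mathcal X$ coincide with probability tending to $1$. The Gaussian tail asymptotics give

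$$\rho\,(y^{(k)}-y^{(k+1)})/\sqrt\Sigma-\log(\gamma_{k+1}/\gamma_k)\to0$$

in probability. The logarithms are independent and are distributed as $e_k/k$; this is the classical law of extreme spacings [22]. The left end behaves in the same way, independently of the right end.

We next show that the other gaps are negligible. Fix $t\in(0,1)$. Since $b(r)\le C/(r\rho)$ for $r\ge N^{-1/2}$, and $b(r)\le1/r$ always, Lemma 2(a) gives

$$\mathbb E_G\sum_{\rho\ell\le t}(\rho\ell)^p\le\rho^p\int_0^{t/\rho}pr^{p-1}\,\mathbb E_G\nu(r)\,dr\le Ct^{p-1}+o(1).$$

A gap longer than $r=t/\rho$ has a secondary root as its outer endpoint. Here $b(r)$ is bounded. By Lemma 2(c), outside an event of probability $O(M^{-1/2})+o(1)$, all these roots lie in $\{v\le M\}$. That set contains a bounded expected number of points of $P^+$. So, with probability close to $1$ for large $J$, all gaps longer than $r$ are among the $J$ outermost gaps at each end.

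Letting $N\to\infty$, then $J\to\infty$, then $t\to0$ proves convergence of each diagram. The limits are independent because, by Lemma 1, the process $P$ for the second string is independent of the first string.

Every finite diagram lies in the support of $c\,\mathcal E$. Indeed, for large $J$ the terms with $k>J$ have small norm with probability at least $1/2$. Independently, the first $2J$ terms approximate any given nonnegative values with positive probability. Taking the one-bar diagrams $\{1\}$ and $\{\ell\}$, $\ell\ge1$, proves the claim about supports.

Finally, pass to a subsequence along which the normalized threshold tends to some $\vartheta\in[0,\infty]$. If $\vartheta<\infty$, the alarm probability stays bounded away from $0$ in every system. If $\vartheta>0$, it stays bounded away from $1$ in every system. ∎

By (6), the limiting distance still tends to infinity in probability as $\Sigma_1\to\infty$. It is the converse that fails. A system with constant $\Sigma$ exceeds any fixed normalized threshold with a probability that does not vanish as the strings grow.

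### 5.4. The genetic circuit

The equilibrium of (2) is $R=S$, $X=S/k(S)$. With $k=k(S)$ and $U=Sk'(S)/k(S)$,

$$A=\begin{pmatrix}-k&-U\\k&U-1\end{pmatrix},\qquad \det A=k>0,\qquad T:=\operatorname{tr}A=U-k-1.$$

For small $S$ we have $T<0$. At $S=0.3$, equation (3) gives $E=1/2$, and its logarithmic derivative gives $SE'=11/4$. Hence $U=2.75k_0/(0.01+k_0/2)>3$ for both values of $k_0$, and $T>0$.

Thus, for small $S_0$, the trace has a first zero $S_c\in(S_0,0.3)$. There the eigenvalues are $\pm i\sqrt k$, and the center subspace is the whole plane. So the hypothesis of Theorem 2(a) holds for every observable.

For $S<S_c$, solving the Lyapunov equation gives the stationary covariance $\Sigma$ of $(X,R)$, with

$$\Sigma_{RR}=\frac{1+2k}{2|T|},\qquad \det\Sigma=\frac{T^2+(U+k)^2}{4kT^2}.$$

Three cases follow.

1. *The protein $R$ alone, $p=2$, as in [5].* Theorem 3 applies, and the test is not consistent.

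2. *The protein $R$ alone, $p=1$.* For $d=1$ we have $\chi(v,0)=e^{-v}$, so $\kappa=2$. By (13),
$$\frac{W_1(D_0,D_1)}{\sigma\sqrt{2\log N}}\to\Big|\sqrt{\Sigma_{RR}(s_1)}-\sqrt{\Sigma_{RR}(s_0)}\Big|.$$

3. *Both proteins, $p=2$.* Here $\Lambda=\kappa_{2,2}(\det\Sigma)^{1/4}$ and $q_*=4/3$. For $\Lambda_0\le\Lambda_1$,
$$\frac{W_2(D_0,D_1)}{\sigma\sqrt{2\log N}}\to\begin{cases}\Lambda_1-\Lambda_0,&\Lambda_1\le\frac43\Lambda_0,\\[2pt] \big(\Lambda_1^2/4-\Lambda_0^2/3\big)^{1/2},&\Lambda_1\ge\frac43\Lambda_0.\end{cases}$$

In the last two cases the limit grows like $|T|^{-1/2}$ as the second string approaches $S_c$. With $p=2$, Theorem 2 also applies to $R$ alone once a delay is added, by taking $c_1=c_2$, $\tau_1=h/2$ and $\tau_2=h$.

## 6. Conclusions

For $0$-dimensional diagrams and finite $p$, the Wasserstein criterion is consistent exactly when $d\ge2$ or $p=1$. In those cases an observable loss of stability forces large changes in the diagrams before the transition, and large changes force an eigenvalue close to the imaginary axis.

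The limit depends only on the linearization. It therefore cannot distinguish an abrupt transition from a soft one, such as a supercritical Hopf bifurcation. The results are asymptotic and concern finitely many strings, and for $p\ge d$ convergence may be slow.

The simulation in [5] compares strongly overlapping strings. Under the hypotheses of Theorem 1, the distance between such strings is $o(\sigma a_N)$, so the leading-order signal comes from strings separated on the slow time scale. We have not determined the smaller-order behaviour. Nor have we treated the bottleneck distance, or higher homological degrees, which are trivial for scalar data but not for $d\ge2$.

## References

1. D. Aldous and J. M. Steele, Asymptotics for Euclidean minimal spanning trees on random points, *Probab. Theory Related Fields* 92 (1992).
2. C. Arnal, D. Cohen-Steiner and V. Divol, Wasserstein convergence of Čech persistence diagrams for samplings of submanifolds, arXiv:2406.14919.
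3. J. Barrios, Y. Echávez and C. F. Álvarez, Topological detection of Hopf bifurcations via persistent homology: a functional criterion from time series, arXiv:2603.27395.
4. N. Berglund and B. Gentz, *Noise-Induced Phenomena in Slow-Fast Dynamical Systems*, Springer, 2006.
5. J. Berwald and M. Gidea, Critical transitions in a model of a genetic regulatory system, arXiv:1309.7919.
6. P. Deheuvels, On the influence of the extremes of an i.i.d. sequence on the maximal spacings, *Ann. Probab.* 14 (1986).
7. V. Divol and T. Lacombe, Understanding the topology and the geometry of the space of persistence diagrams via optimal partial transport, arXiv:1901.03048.
8. V. Divol and W. Polonik, On the choice of weight functions for linear representations of persistence diagrams, *J. Appl. Comput. Topol.* 3 (2019).
9. A. Figalli and N. Gigli, A new transportation distance between non-negative measures, with applications to gradient flows with Dirichlet boundary conditions, *J. Math. Pures Appl.* 94 (2010). (The origin of the metric used in [7].)
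10. M. Gidea and Y. Katz, Topological data analysis of financial time series: landscapes of crashes, arXiv:1703.04385.
11. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018. (For the Mecke formulas.)
12. A. N. Kolmogorov and Yu. A. Rozanov, On strong mixing conditions for stationary Gaussian processes, *Theory Probab. Appl.* 5 (1960).
13. J. Krebs, On limit theorems for persistent Betti numbers from dependent data, arXiv:1905.04045.
14. C. Kuehn, A mathematical framework for critical transitions: bifurcations, fast-slow systems and stochastic dynamics, *Physica D* 240 (2011).
15. T. Nakayama, Persistence-based statistics for detecting structural changes in high-dimensional point clouds, arXiv:2511.00938.
16. M. D. Penrose, Extremes for the minimal spanning tree on normally distributed points, *Adv. Appl. Probab.* 30 (1998).
17. M. D. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
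18. M. D. Penrose and J. E. Yukich, Weak laws of large numbers in geometric probability, *Ann. Appl. Probab.* 13 (2003).
19. S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, *J. Eur. Math. Soc.* 17 (2015).
20. M. Scheffer et al., Early-warning signals for critical transitions, *Nature* 461 (2009).
21. J. J. Tyson, K. C. Chen and B. Novak, Sniffers, buzzers, toggles and blinkers: dynamics of regulatory and signaling pathways in the cell, *Curr. Opin. Cell Biol.* 15 (2003).
22. I. Weissman, Estimation of parameters and large quantiles based on the $k$ largest observations, *J. Amer. Statist. Assoc.* 73 (1978).
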